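# A short proof that root-system particle systems have no multiple collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andraus, Hufnagel and Małecki proved that a particle system of type $A$, $B$ or $D$, with inverse-distance repulsion and variable coefficients, never lies on two walls of its Weyl chamber at a positive time. We prove their theorem at full strength in about a page, by applying Itô's formula to the logarithm of a quadratic form. The same proof covers arbitrary arrangements of walls through the origin and time-dependent, possibly degenerate noise. This also settles a case left open by Małecki.

## 1. Introduction

### The theorem

Let $R_+\subset\mathbb R^N$ be one of the positive root systems

$$
A_{N-1}:\ \{e_j-e_i\}_{i<j},\qquad
B_N:\ \{e_j\pm e_i\}_{i<j}\cup\{e_i\}_{i},\qquad
D_N:\ \{e_j\pm e_i\}_{i<j}.
$$

Let $W=\{y:\langle y,\alpha\rangle>0\text{ for all }\alpha\in R_+\}$ be its Weyl chamber. The *wall* of $\alpha$ is the set where $\langle y,\alpha\rangle=0$.

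Let $\sigma$ and $b$ be real functions on $\mathbb R$ (on $[0,\infty)$ in type $B_N$), and let $k_\alpha$, $\alpha\in R_+$, be real functions on $\overline W$. Put

$$
\Sigma(y)=\operatorname{diag}\big(\sigma(y_1),\dots,\sigma(y_N)\big),\qquad
\mathbf b(y)=\big(b(y_1),\dots,b(y_N)\big).
$$

For a standard $(\mathcal F_t)$-Brownian motion $B$ in $\mathbb R^N$, consider

$$
dX_t=\Sigma(X_t)\,dB_t+\mathbf b(X_t)\,dt+\sum_{\alpha\in R_+}\frac{k_\alpha(X_t)}{\langle X_t,\alpha\rangle}\,\alpha\,dt. \tag{1}
$$

As in [AHM], a *solution* is a continuous adapted $\overline W$-valued process that satisfies (1) in integral form, with all drift integrals absolutely convergent, before its explosion time
$$T_\infty=\lim_{L\to\infty}\inf\{t:|X_t|\ge L\}.$$
It may start anywhere in $\overline W$. Neither uniqueness nor the Markov property is assumed.

When $k_\alpha>0$, the quotient $k_\alpha(y)/\langle y,\alpha\rangle$ is $+\infty$ on the wall of $\alpha$. Convergence of the integrals therefore implies that, almost surely,

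$$
X_t\in W\quad\text{for Lebesgue-almost every }t<T_\infty. \tag{2}
$$

**Theorem 1** ([AHM, Theorem 1]). *Suppose that $\sigma$, $b$ and all $k_\alpha$ are continuous, and that $\sigma$ and all $k_\alpha$ are strictly positive. In type $D_N$, suppose also that $\sigma^2(-u)=\sigma^2(u)$ for all $u$. Then every solution of (1) satisfies, almost surely,*

$$
\langle X_t,\alpha\rangle^2+\langle X_t,\beta\rangle^2>0
\qquad\text{for all }t\in(0,T_\infty)\text{ and all distinct }\alpha,\beta\in R_+ .
$$

In type $A_{N-1}$, this excludes both triple collisions and simultaneous collisions of two disjoint pairs.

### Previous results

Cépa and Lépingle [CL] excluded triple collisions in Dyson's model. Lépingle [L, Section 3] proved that a Brownian motion with identity covariance, repelled from the faces of a polyhedron by convex potentials, never hits two faces at once. He applies McKean's martingale argument [McK, p. 47] to the logarithm of the squared Euclidean distance from an intersection of walls. His proof also uses the Markov property, Girsanov's theorem and a backward induction over faces. It does not cover variable $\sigma$.

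Theorem 1 is the main result of Andraus, Hufnagel and Małecki [AHM]; see also the survey [AHMM]. Theirs is the only proof of the full statement that I know. It works with the elementary symmetric polynomials in all the weighted squares $\langle X_t,\alpha\rangle^2$. The drift of the logarithm of each polynomial is split into six sums, which are estimated using polynomial identities, a pairing of roots by reflections, and a case-by-case count of those pairs. A separate induction treats starting points on the boundary.

Two related results appeared in 2026.

- Małecki [M, Theorem 2] allows time-dependent and degenerate diagonal noise. For the solution he constructs, he excludes simultaneous hits of two walls whose roots share a coordinate. He leaves the case of disjoint supports open.
- Lenczewska, Małecki and Sołtysiak [LMS] exclude collisions of three or more particles away from zero in squared Bessel particle systems. They note that their result does not exclude simultaneous collisions of disjoint pairs.

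### What is new

The main contribution is the proof of Theorem 1 in Section 2. It rests on one observation. The roots that vanish at a boundary point $z$ are eigenvectors of $\Sigma(z)$. Hence the linear map that makes the noise isotropic at $z$ keeps each force that is singular at $z$ perpendicular to its own wall. In the new coordinates, the squared distance to the intersection of these walls has a *continuous* drift, so a single strict inequality at the point $z$ is all that must be checked.

The proof needs no symmetric polynomials, reflection identities, induction, change of measure, time change or comparison theorem. Its only tool from stochastic calculus is Itô's formula, together with the fact that stochastic integrals of bounded integrands are martingales.

The logarithm of a squared distance comes from [McK, CL, L], and adapting a distance to the diffusion matrix is classical in non-attainability problems [F]. From [AHM] I take the ideas of freezing the variances at a boundary point, letting the repulsion absorb the resulting error, and passing to a countable cover. Their motivating example of two independent Bessel processes is a special case of the quadratic form used below.

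Section 3 gives a new, more general theorem with the same proof. It removes the hypothesis $\sigma>0$ and settles the case left open in [M].

## 2. Proof of Theorem 1

For $y\in\overline W$, let $S(y)=\{\alpha\in R_+:\langle y,\alpha\rangle=0\}$. Call $y$ a *multiple point* if $|S(y)|\ge2$. We must show that $X$ visits no multiple point at a positive time. Neighbourhoods are taken relative to $\overline W$. For a matrix $M$, we write $\|M\|$ for its operator norm and $\|M\|_{\mathrm{HS}}^2=\operatorname{tr}(MM^{\mathsf T})$.

### Step 1. A quadratic form with continuous drift

Fix a multiple point $z$ and write $S=S(z)$. Let $P$ be the orthogonal projection onto $\operatorname{span}S$. Distinct positive roots are not parallel, so $\operatorname{rank}P\ge2$.

Every $\alpha\in S$ is an eigenvector of $\Sigma(z)$. This is clear for $\alpha=e_i$. For $\alpha=e_j\pm e_i$ we need $\sigma(z_i)=\sigma(z_j)$. If $\alpha=e_j-e_i$, then $z_i=z_j$. If $\alpha=e_j+e_i$, then $z_i=-z_j$; in type $B_N$ this forces $z_i=z_j=0$, and in type $D_N$ the function $\sigma$ is even.

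Define

$$
A=P\,\Sigma(z)^{-1},\qquad q(y)=q_z(y)=|Ay|^2 .
$$

For each $\alpha\in S$ there is then $c_\alpha>0$ with $A\alpha=A^{\mathsf T}\alpha=c_\alpha\alpha$. Hence

$$
\langle Ay,A\alpha\rangle=c_\alpha^2\,\langle y,\alpha\rangle\qquad(\alpha\in S,\ y\in\mathbb R^N). \tag{3}
$$

The vectors $A\alpha$, $\alpha\in S$, span the range of $A$. So (3) gives, for $y\in\overline W$,

$$
q(y)=0\iff S\subseteq S(y). \tag{4}
$$

Now apply Itô's formula to $Q_t=q(X_t)$. By (3), the denominators $\langle X_t,\alpha\rangle$ with $\alpha\in S$ cancel at every time at which $X_t\in W$, hence at almost every time. We obtain

$$
dQ_t=2\big\langle AX_t,\;A\Sigma(X_t)\,dB_t\big\rangle+\mu(X_t)\,dt, \tag{5}
$$

where

$$
\mu(y)=\|A\Sigma(y)\|_{\mathrm{HS}}^2+2\sum_{\alpha\in S}c_\alpha^2\,k_\alpha(y)+2\langle Ay,Ag(y)\rangle,
\qquad
g(y)=\mathbf b(y)+\sum_{\alpha\in R_+\setminus S}\frac{k_\alpha(y)}{\langle y,\alpha\rangle}\,\alpha .
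$$

No denominator in $g$ vanishes at $z$, so $\mu$ is continuous near $z$. Since $Az=0$ and $A\Sigma(z)=P$,

$$
\mu(z)=\operatorname{rank}P+2\sum_{\alpha\in S}c_\alpha^2\,k_\alpha(z)\;>\;2\;=\;2\|A\Sigma(z)\|^2 . \tag{6}
$$

By continuity, $z$ has a bounded open neighbourhood $U_z$ on which

$$
\mu\ge2\|A\Sigma\|^2 . \tag{7}
$$

### Step 2. The quadratic form cannot reach zero inside $U_z$

Fix also a time $r>0$, and let $F=\{r<T_\infty,\ X_r\in U_z\cap W\}\in\mathcal F_r$. On $F$ we have $Q_r>0$ by (4), and we set

$$
\tau=(r+1)\wedge\inf\{t\in[r,T_\infty):\ X_t\notin U_z\ \text{ or }\ Q_t=0\}.
$$

Since $U_z$ is bounded, $\tau<T_\infty$. We claim that

$$
Q_\tau>0\quad\text{almost surely on }F. \tag{8}
$$

By (5) and (7), the quadratic variation of $Q$ on $[r,\tau)$ satisfies

$$
\frac{d[Q]_t}{dt}\le4\,\|A\Sigma(X_t)\|^2\,Q_t\le2\mu(X_t)\,Q_t .
$$

Let $\varepsilon>0$. By Itô's formula, the drift of $\log(Q_t+\varepsilon)$ on this interval is at least

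$$
\frac{\mu(X_t)}{Q_t+\varepsilon}-\frac{\mu(X_t)\,Q_t}{(Q_t+\varepsilon)^2}
=\frac{\varepsilon\,\mu(X_t)}{(Q_t+\varepsilon)^2}\ge0 .
$$

Its martingale part has a bounded integrand, and $\tau\le r+1$. Therefore

$$
\mathbb E\big[\log(Q_\tau+\varepsilon)\,\big|\,\mathcal F_r\big]\ge\log(Q_r+\varepsilon)\ge\log Q_r\qquad\text{on }F .
$$

Let $\varepsilon\downarrow0$. Since $Q_\tau$ is bounded above, monotone convergence gives $\mathbb E[\log Q_\tau\mid\mathcal F_r]\ge\log Q_r>-\infty$ on $F$. This proves (8).

### Step 3. Countably many pairs $(z,r)$ suffice

For each of the finitely many $S\subseteq R_+$ with $|S|\ge2$, the set $\{z\in\overline W:S(z)=S\}$ is covered by the neighbourhoods $U_z$ of its own points. By Lindelöf's theorem, countably many of them cover it. So there is a countable set $Z$ of multiple points with the following property: every multiple point $y$ lies in $U_z$ for some $z\in Z$ with $S(z)=S(y)$.

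Discard a null set, so that (2) holds and (8) holds for all $z\in Z$ and all rational $r>0$. Suppose that $X_t$ is a multiple point for some $t\in(0,T_\infty)$. Choose $z\in Z$ with $X_t\in U_z$ and $S(z)=S(X_t)$. Then $q_z(X_t)=0$ by (4).

By continuity, $X$ stays in $U_z$ during $[t-\delta,t]$ for some $0<\delta<\min(t,1)$. The set $\{s\in(t-\delta,t):X_s\in W\}$ is open, and it is nonempty by (2), so it contains a rational $r$. For this pair $(z,r)$ the event $F$ occurs, and $q_z(X)$ reaches zero before $X$ leaves $U_z$ and before time $r+1$. Thus $Q_\tau=0$, contradicting (8). $\blacksquare$

### Remarks

**The form $q$ in type $A_{N-1}$.** Partition the indices into the blocks $I$ on which the coordinates of $z$ take a common value $z_I$. Let $\bar y_I$ be the mean of $(y_i)_{i\in I}$. Then

$$
q(y)=\sum_I\frac1{\sigma^2(z_I)}\sum_{i\in I}(y_i-\bar y_I)^2 .
$$

The weights matter. Suppose that $z$ has exactly two colliding pairs, with variances $v_1\ne v_2$ and couplings $k_1,k_2$. For the Euclidean choice $A=P$, the inequality needed in (6) would be $v_1+v_2+2k_1+2k_2>2\max(v_1,v_2)$. This fails when the repulsion is weak.

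**The convention on the walls.** Theorem 1 remains true if each singular term in (1) is defined to be zero on its wall, because (2) still holds. Indeed, the occupation times formula gives $\int_0^t\mathbf 1_{\{Y_s=0\}}\,d[Y]_s=0$ for every continuous semimartingale $Y$. For $Y=\langle X,\alpha\rangle$ we have $d[Y]_s/ds=|\Sigma(X_s)\alpha|^2>0$.

## 3. A more general theorem with the same proof

This section is not needed for Theorem 1.

Let $R_+$ now be any finite set of nonzero, pairwise non-parallel vectors in $\mathbb R^N$ such that $W\neq\varnothing$. Let $\Sigma$, $\mathbf b$ and $k_\alpha$ be arbitrary continuous functions of $(t,y)\in[0,\infty)\times\overline W$, with values in $\mathbb R^{N\times N}$, $\mathbb R^N$ and $\mathbb R$ respectively.

Call a pair $(s,z)$ *repelling* if $z$ is a multiple point and, for every $\alpha\in S(z)$:

- $k_\alpha(s,z)>0$;
- $\alpha$ is an eigenvector of $\Sigma\Sigma^{\mathsf T}(s,z)$, possibly with eigenvalue zero.

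**Theorem 2.** *Let $X$ solve (1), with the coefficients evaluated at $(t,X_t)$, and suppose that $X$ satisfies (2). Then, almost surely, there is no $t\in(0,T_\infty)$ for which $(t,X_t)$ is repelling.*

*Proof.* Fix a repelling pair $(s,z)$, and define $S$ and $P$ as before. Write $a=\Sigma\Sigma^{\mathsf T}(s,z)$, so that $a\alpha=\lambda_\alpha\alpha$ with $\lambda_\alpha\ge0$ for $\alpha\in S$. Choose $\beta\in S$ with $\lambda_\beta$ minimal, choose $0<\eta<k_\beta(s,z)$, and put

$$
A=P\,(a+\eta I)^{-1/2}.
$$

For $\alpha\in S$ we have $A\alpha=A^{\mathsf T}\alpha=c_\alpha\alpha$ with $c_\alpha=(\lambda_\alpha+\eta)^{-1/2}$. So (3), (4) and (5) hold, with $\mu$ a function of $(t,y)$ that is continuous near $(s,z)$.

At $(s,z)$, the symmetric matrix $(A\Sigma)(A\Sigma)^{\mathsf T}=AaA^{\mathsf T}$ vanishes on $(\operatorname{span}S)^\perp$. It multiplies each $\alpha\in S$ by

$$
\frac{\lambda_\alpha}{\lambda_\alpha+\eta}\in\Big[\frac{\lambda_\beta}{\lambda_\beta+\eta},\,1\Big].
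$$

Its norm is therefore at most $1$. Since $\operatorname{rank}P\ge2$, its trace is at least $2\lambda_\beta/(\lambda_\beta+\eta)$. Hence

$$
\mu(s,z)\ge\frac{2\lambda_\beta+2k_\beta(s,z)}{\lambda_\beta+\eta}>2\ge2\|A\Sigma(s,z)\|^2 .
$$

This replaces (6), and gives (7) on a bounded open neighbourhood $U_{s,z}$ of $(s,z)$ in $[0,\infty)\times\overline W$.

Step 2 now applies with the condition $X_t\in U_z$ replaced by $(t,X_t)\in U_{s,z}$. In Step 3, for each $S$, take a countable subcover of the set of repelling pairs $(s,z)$ with $S(z)=S$. The rest of the argument is unchanged. $\blacksquare$

**Corollary 3.** *Let $R_+$ be a positive root system of type $A_{N-1}$, $B_N$ or $D_N$, and let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_N)$. Suppose that:*

- *all $\sigma_i$, $\mathbf b$ and $k_\alpha$ are continuous in $(t,y)$;*
- *$\sigma_i^2=\sigma_j^2$ on the wall of every root with support $\{i,j\}$;*
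- *each $k_\alpha$ is strictly positive on its own wall.*

*Then every solution almost surely lies on at most one wall at each time $t\in(0,T_\infty)$.*

*Proof.* The third condition and the convergence of the drift integrals give (2). The second and third conditions show that $(s,z)$ is repelling whenever $z$ is a multiple point. Apply Theorem 2. $\blacksquare$

Assumptions (C1), (C2) and (A1) of [M, Theorem 2] imply these three conditions. The conclusion of that theorem therefore holds for every solution and for all pairs of distinct positive roots, including those with disjoint supports. Corollary 3 also shows that the hypothesis $\sigma>0$ can be dropped from Theorem 1.

The condition $k_\alpha(s,z)>0$ in Theorem 2 cannot be weakened to $k_\alpha(s,z)\ge0$. In [LMS, Section 1.1], three squared Bessel particles collide at the origin, where both the noise and the $k_\alpha$ vanish.
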